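# Persuasion and Welfare with Private Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bayes welfare set of Doval and Smolin collects the welfare profiles that information can generate in a heterogeneous population. With one observer, concavification describes it exactly. We show that no comparable description exists once two observers receive private signals, even if they do not interact. For every $d$, a single economy with quadratic welfare has a Pareto frontier that contains every nonempty compact convex subset of $[0,1]^d$ as a face. With only two types and a type-independent polynomial welfare function, it is undecidable whether disclosure can benefit the population. In particular, polynomial inequalities for coherent pairs of forecasts are undecidable. The dividing line is whether the observers' information is nested. Additive approximations remain computable.

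## 1 Introduction

Scores and ratings rarely have a single audience. A credit bureau reports to several lenders, and a school writes to several employers. These audiences need not receive the same report, and an individual's welfare depends on what all of them believe. To evaluate such policies, one must know which distributions of welfare they can produce.

Doval and Smolin (2024) answer this question for one observer or, equivalently, for public signals. Their *Bayes welfare set* is a section of a convex hull. Each of its points requires at most twice as many signals as there are types, and its Pareto frontier is found by concavification. When welfare is linear in beliefs, the set is described by completely positive matrices. They leave the extension beyond public signals for future work.

In this paper, we show that this theory has no exact counterpart for private signals. The obstacle is already present with two observers who ignore each other and have unique best replies.

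Theorem 1 shows that anything can happen on the Pareto frontier. For each $d$ we construct one economy, with a uniform prior and concave quadratic welfare, and vary only the planner's Pareto weights. The optimal welfare levels of $d$ given types then range over *every* nonempty compact convex subset of $[0,1]^d$. The theorem also identifies exactly which sets arise from rational weights.

Theorem 2 concerns the first question one asks in persuasion: can disclosure help at all? No algorithm answers it. This holds with two equally likely types, two observers, and a polynomial welfare function of fixed degree that does not depend on the type. That is the basic model in the study of feasible joint beliefs, so the theorem also shows that polynomial inequalities for pairs of forecasts are undecidable.

Theorem 3 turns to expected reputations. With two observers, the matrices of higher-order expectations take the place of completely positive matrices. They too exhibit every convex shape.

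These results concern exact statements. The Bayes welfare set can always be computed up to a given additive error. If the observers' information is nested, concavification can be iterated and all our negative results disappear. If even two observers are unranked, they apply.

**Related Literature:** The one-observer theory builds on Aumann and Maschler (1995), Rayo and Segal (2010), and Kamenica and Gentzkow (2011). Dworczak and Kolotilin (2024) and Wang (2026) develop it for multidimensional moments. Sayin and Başar (2019) also obtain a completely positive formulation. With finitely many actions and favorable equilibrium selection, private signals lead to a linear program (Bergemann and Morris, 2016). Computational hardness results such as Dughmi (2014) concern problems that are hard but decidable.

The closest work studies feasible joint beliefs. Dawid, DeGroot and Mortera (1995), Arieli, Babichenko, Sandomirskiy and Tamuz (2021), and Morris (2020) characterize feasibility by infinite families of inequalities, which express the absence of trade. Arieli et al. (2021) show that extreme points can require infinitely many signals. Mathevet, Perego and Taneva (2020) and Arieli, Babichenko and Sandomirskiy (2022) develop belief-based and dual methods. Burdzy and Pitman (2020) and Cichomski and Osękowski (2021) study sharp inequalities one at a time. To our knowledge, this work leaves open whether a general procedure exists. We use no-trade certificates from this literature to prove that none does.

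Our constructions borrow several ideas. The chains of signals resemble Rubinstein's (1989) e-mail game. The simulation of stacks by affine maps is due to Moore (1990) and Koiran, Cosnard and Garzon (1994). The use of powers and roots to run a counter machine in one dimension follows Kurganskyy, Potapov and Sancho-Caparrini (2008). Theorem 2 is an analogue of Hatami and Norine's (2011) theorem on graph densities. Theorem 1 is in the spirit of Hochman and Meyerovitch (2010), and Grząślewicz (1981) showed that convex bodies with universal families of faces exist.

**Notation:** We write $\operatorname{co}$ for convex hull and $|\cdot|$ for the Euclidean norm. With two observers, $-i$ denotes the observer other than $i$. A set is *semialgebraic* if it is defined by finitely many polynomial equations and inequalities. We use Tarski's (1951) theorem: first-order formulas over the reals define semialgebraic sets, and the truth of first-order sentences with rational coefficients is decidable.

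## 2 Model

A population has types in a set $\Theta$ with $N$ elements, distributed according to a full-support prior $\mu_0$. There are $n$ outside observers.

**Information structures:** An information structure assigns to each type a joint distribution of signals $(s_1,\dots,s_n)$ in standard Borel spaces. Observer $i$ sees only $s_i$ and forms a posterior $\mu_i\in\Delta(\Theta)$. Every structure that we construct has countably many signals.

**Welfare function:** An individual of type $\theta$ obtains $w(\mu_1,\dots,\mu_n,\theta)$, a polynomial in the posteriors. An *economy* is a triple $(\Theta,\mu_0,w)$. It is *rational* if the prior and the coefficients of $w$ are rational.

**Definition 1 (Bayes welfare set).** An information structure induces the profile $\mathrm w\in\mathbb R^N$ with
$$\mathrm w_\theta=\mathbb E[w(\mu_1,\dots,\mu_n,\theta)\mid\theta].$$
The Bayes welfare set $\mathrm W$ consists of all such profiles. The ex ante welfare of a profile is $\mu_0\cdot\mathrm w$.

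**Example 1 (Two lenders).** A borrower is safe or risky. A bureau sends separate reports to two lenders, and each offers terms that depend on its own belief. The borrower cares about both offers, for instance through their average and the gap between them. ◊

**Remark 1 (Strategic interactions).** Let each observer choose a vector to minimize its expected squared distance from the indicator vector of the type. The unique best reply is the posterior. Our model is therefore a game with a unique equilibrium under every information structure. The negative results below apply to any class of games that contains this one.

## 3 Characterization

We first record what survives from the one-observer theory. Information is *nested* if each observer $k+1$ sees the signal of observer $k$. Define
$$V_n(\mu_1,\dots,\mu_n)=\Big\{\Big(\tfrac{\mu_n(\theta)}{\mu_0(\theta)}\,w(\mu_1,\dots,\mu_n,\theta)\Big)_{\theta\in\Theta}\Big\}$$
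and, for $k=n,\dots,1$,
$$V_{k-1}(\mu_1,\dots,\mu_{k-1})=\Big\{v:(\mu_{k-1},v)\in\operatorname{co}\{(\mu,v'):v'\in V_k(\mu_1,\dots,\mu_{k-1},\mu)\}\Big\}.$$

**Proposition 1 (Nested information).** *The profiles induced by nested structures form the set $V_0$. Each requires at most $(2N)^n$ signals. The set $V_0$ is semialgebraic. In rational economies, membership in it and Pareto efficiency are decidable for rational profiles.*

This is Theorem 1 of Doval and Smolin (2024), applied $n$ times. Without nesting, an approximate statement remains.

**Proposition 2 (Approximation).** *The set $\mathrm W$ is compact and convex. Given a rational economy and a rational $\varepsilon>0$, one can compute a finite set within Hausdorff distance $\varepsilon$ of $\mathrm W$.*

All proofs are in the appendix.

## 4 The Pareto frontier with two observers

From now on $n=2$. For strictly positive Pareto weights $\lambda$, let $F(\lambda)$ be the set of profiles in $\mathrm W$ that maximize $\lambda\cdot\mathrm w$. This face of the Pareto frontier describes how the optimal welfare can be shared among the types. With one observer, every such face is semialgebraic.

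A set $C\subseteq\mathbb R^d$ is *effectively closed* if an algorithm can list open rational boxes whose union is the complement of $C$.

**Theorem 1 (Anything goes).** *For every $d\ge1$, there is a rational economy with two observers, a uniform prior, and a welfare function that is concave and quadratic in beliefs, such that the following hold.*

1. *For every nonempty compact convex set $C\subseteq[0,1]^d$, there are strictly positive weights $\lambda$ such that projection on the first $d$ types maps $F(\lambda)$ one-to-one onto $C$.*
2. *These weights can be chosen rational if and only if $C$ is effectively closed.*

The economy is fixed before $C$ is chosen. A single, finitely described Bayes welfare set thus contains a copy of every compact convex subset of the cube.

The reason is that private signals can form a chain. A signal of observer 1 makes her think that observer 2 may hold a certain signal. That signal makes him think that she may hold another, and so on. The welfare function rewards an affine relation between consecutive beliefs, so an optimal chain carries out a computation. One Pareto weight supplies the program, which checks whether a proposed division of welfare lies in $C$. Under nested information, no such chain can go on for more than $n$ steps.

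**Corollary 1 (Feasibility).** *For the fixed economy of Theorem 1, no algorithm decides whether a rational profile belongs to $\mathrm W$.*

### 4.1 When is no disclosure efficient?

Theorem 1 uses many types. Our next result uses two. Let $\Theta=\{\theta_1,\theta_2\}$, and let $x_i=\mu_i(\theta_i)$ be the probability that observer $i$ assigns to $\theta_i$. Both types have the same welfare function $\varphi(x_1,x_2)$.

**Theorem 2 (Benefit from disclosure).** *There are an integer $D$ and an algorithm that assigns to each Turing machine $M$ a rational polynomial $\varphi$ of degree at most $D$, with $\varphi(\frac12,\frac12)=0$, such that the following hold.*

1. *If $M$ halts, then under the uniform prior a finite information structure gives both types strictly positive welfare.*
2. *If $M$ does not halt, then $\mathbb E[\varphi(x_1,x_2)]\le0$ under every prior and every information structure.*

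Under the uniform prior, no disclosure gives both types zero. In the first case all types benefit from disclosure. In the second, no disclosure maximizes ex ante welfare and is Pareto efficient. No algorithm tells the two cases apart.

Two random variables are *coherent* if they are conditional probabilities of the same event given two $\sigma$-fields.

**Corollary 2.** *The following hold.*

1. *No algorithm decides whether a rational polynomial $p$ satisfies $\mathbb E[p(X,Y)]\le0$ for all coherent pairs $(X,Y)$. The valid inequalities cannot even be listed by an algorithm.*
2. *There is no computable bound on the number of signals needed to make all types strictly better off than under no disclosure, when that is possible.*
3. *No algorithm approximates the ex ante gain from disclosure within any multiplicative factor.*

By the first part, no effectively checkable system of certificates proves all the true inequalities. This includes any hierarchy of linear or semidefinite programs.

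The proof of Theorem 2 must overcome three difficulties. A belief is now a single number, which has to hold the machine's entire memory. Since welfare does not depend on the type, a chain can run the computation backward as well as forward. Finally, a polynomial penalizes small mistakes only to second order, so the designer might gain by running a slightly wrong computation. We handle the last two difficulties with one bet against the observers. Its stake measures how soon the machine would halt from the configuration that a belief encodes.

The results so far give a dichotomy. Let $\preceq$ be a reflexive and transitive relation on any number of observers, and require that $j$ see the signal of $i$ whenever $i\preceq j$.

**Corollary 3 (Dichotomy).** *If every two observers are ranked, the conclusions of Proposition 1 hold. Otherwise, the conclusions of Theorems 1 and 2 hold.*

## 5 Expected Reputation

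Suppose that welfare is linear in the observers' expectations, and in their expectations of each other's expectations. The relevant objects are the matrices
$$M^{ij}(\theta,\theta')=\mathbb E[\mu_i(\theta)\mu_j(\theta')].$$
Divided by $\mu_0(\theta)$, the entry $M^{11}(\theta,\theta')$ is type $\theta$'s expectation of observer 1's belief in $\theta'$. Likewise, $M^{12}$ gives the type's expectation of observer 1's expectation of observer 2's belief. Such iterated expectations are studied by Samet (1998) and Golub and Morris (2017).

Doval and Smolin (2024) show that $M^{11}$ is feasible exactly when it is completely positive and its rows sum to the prior. Let $\mathcal M_N$ be the set of triples $(M^{11},M^{12},M^{22})$ generated by some information structure and some prior on $N$ types, not necessarily with full support.

**Theorem 3 (Higher-order expectations).** *For every $d\ge1$, there are an integer $N$ and a linear map $\Lambda$ such that every nonempty compact convex set $C\subseteq[0,1]^d$ equals $\Lambda(\mathcal M_N\cap\mathcal A)$ for some affine subspace $\mathcal A$. For this $N$, no algorithm decides whether a rational affine subspace meets $\mathcal M_N$.*

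In particular, $\mathcal M_N$ is not semialgebraic. No condition like complete positivity, and no finite system of polynomial conditions with auxiliary variables, describes it.

## 6 Conclusion

Nested information is what makes an exact and finite theory of information and welfare possible. With two unranked observers, the Pareto frontier can take any convex shape, and even the efficiency of silence is undecidable.

The results have limits. The welfare functions are specially constructed, the degree $D$ and the number of types in Theorems 1 and 3 are large, and the gains in Theorem 2 can be extremely small. By Proposition 2, additive approximation is unaffected. We do not know the least degree at which Theorem 2 holds, or which natural classes of welfare functions restore an exact theory.

## A Proofs

### A.1 Proofs for Section 3

**Proof of Proposition 1.** Let $v_n$ be the single element of $V_n(\mu_1,\dots,\mu_n)$. Observer $n$ knows every posterior, so $\mathrm w=\mathbb E[v_n]$. Put $v_k=\mathbb E[v_n\mid s_k]$ and $v_0=\mathrm w$.

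The signal $s_{k-1}$ determines $\mu_1,\dots,\mu_{k-1}$, and the conditional mean of $(\mu_k,v_k)$ given this signal is $(\mu_{k-1},v_{k-1})$. The mean of a bounded random vector lies in the convex hull of any set that almost surely contains the vector. Backward induction gives $\mathrm w\in V_0$.

Conversely, by Carathéodory's theorem, each convex combination in the recursion needs at most $2N$ points. Performing these splittings in succession gives a nested structure. The recursion is then a first-order formula, and Tarski's theorem gives the remaining claims. ∎

**Proof of Proposition 2.** A law of $(\theta,\mu_1,\dots,\mu_n)$ arises from an information structure exactly when $\theta$ has law $\mu_0$ and
$$\mathbb E[(\mathbf 1\{\theta=\theta'\}-\mu_i(\theta'))\,g(\mu_i)]=0$$
for all $i$, all $\theta'$, and all continuous $g$. These laws form a compact convex set, so $\mathrm W$ is compact and convex.

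Fix an integer $K$, and tell each observer only the integer parts of the coordinates of $K\mu_i$. Her new posterior is an average of old posteriors in the same cell, so each coordinate moves by at most $1/K$. The profile moves by at most $L/K$, where $L$ is a computable Lipschitz constant. The profiles induced with at most $(K+1)^N$ signals per observer form a bounded semialgebraic set. Tarski's theorem decides which boxes of a fine grid this set meets. ∎

### A.2 Proofs of Theorem 1 and Corollary 1

Given finitely many $m\times m$ matrices $(G_e)_{e\in E}$, call $\xi^0\in\mathbb R^m$ *immortal* if there is an infinite sequence $\xi^{t+1}=G_{e_t}\xi^t$ with $\xi^t\ge0$ for all $t\ge0$.

**Lemma 1.** *For every $d$, there are rational matrices $(G_e)_{e\in E}$ that preserve the last coordinate, and a rational affine map $\iota:\mathbb R^{d+1}\to\mathbb R^m$, with the following properties. The first $d+1$ coordinates of $\iota(c,\alpha)$ are $(c,\alpha)$, and its last coordinate is $1$. For every closed $C\subseteq[0,1]^d$, there is $\alpha\in(0,1]$ such that*
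$$\iota(c,\alpha)\text{ is immortal}\iff c\in C.$$
*Every nonnegative trajectory from $\iota(c,\alpha)$ stays in $[0,1]^m$. If $C$ is effectively closed, a rational $\alpha$ can be computed from a program that lists its complement.*

*Proof.* Consider a machine with finitely many control states and registers $z\in[0,1]^{d+3}$. A move $e=(q,q',F)$ has a rational affine map $F$. It is available in state $q$ if $F(z)\in[0,1]^{d+3}$, and it leads to $(q',F(z))$. The machine stops when no move is available.

The last three registers are stacks. The string $b_1b_2\ldots$ of bits is stored as $\sum_k2b_k3^{-k}$. The map $z\mapsto(z+2b)/3$ pushes the bit $b$. The map $z\mapsto3z-2b$ pops it, and is available exactly when $b$ is on top. One stack starts at $\alpha$ and holds the input. The other two start at $0$ and simulate a Turing tape.

The first $d$ registers start at $c$. On each of them, the machine has two digit moves $z\mapsto2z-b$, with $b\in\{0,1\}$. At least one is always available. Any $k$ successive digit moves identify a closed interval of length $2^{-k}$ that contains the initial value.

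Fix a universal program that reads a self-delimiting code, beginning with the bit 1, from the input. It executes the code with access to the rest of the input, printing open rational boxes. In round $k$, our machine reads one more digit of each coordinate of $c$, obtaining a cube of side $2^{-k}$ that contains $c$. It also advances the universal program by one step. It stops if the cube lies inside a box printed so far.

Choose $\alpha$ so that the printed boxes have union $\mathbb R^d\setminus C$. This is always possible, since the input can contain the list itself. If $C$ is effectively closed, a finite code followed by zeros suffices. If $c\in C$, the machine never stops. If $c\notin C$, it stops whichever digit moves it makes.

Represent $(q,z)$ by the vector $(z,\mathbf 1-z,\mathbf 1_q,0,1)$, where $\mathbf 1_q$ is the indicator vector of the control state. Let $\iota(c,\alpha)$ represent the initial configuration. For a move $e=(q,q',F)$ with $F(z)=Az+b$, put
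$$G_e(z,\bar z,\chi,\zeta,u)=(Az+ub,\ u\mathbf 1-Az-ub,\ u\mathbf 1_{q'},\ \chi_q-u,\ u).$$
Applied to the vector of a configuration, $G_e$ gives a nonnegative vector exactly when the move is available. In that case it gives the vector of the next configuration. ∎

**Lemma 2.** *Suppose that each observer has a Borel set of "active" posteriors, each carrying a vector in $\mathbb R^m_+$ that depends measurably on the posterior. Suppose that, almost surely, an active observer with vector $\xi$ assigns positive probability to the other observer being active with vector $G_e\xi$ for some $e$. Then the vector of an active observer is almost surely immortal.*

*Proof.* Null events almost surely have conditional probability zero. By induction on $t$, the vector of an active observer therefore almost surely starts a nonnegative trajectory of length $t$. Since $E$ is finite, König's lemma gives an infinite trajectory. ∎

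**Proof of Theorem 1.**

*The economy.* The types are *register types* $1,\dots,m$, a *start type* $0$, and *move types* $(i,e)$ for $i\in\{1,2\}$ and $e\in E$. The prior is uniform. Put $\tau=1/(4(m+1))$ and
$$\xi(\mu)=\tau^{-1}(\mu(1),\dots,\mu(m)),\qquad o_i(\mu)=\sum_e\mu(i,e).$$
Define the losses
$$L_0=\big|\xi(\mu_1)-\iota\big(\xi_1(\mu_1),\dots,\xi_{d+1}(\mu_1)\big)\big|^2+(o_1(\mu_1)-\tau)^2,$$
$$L_{i,e}=|\xi(\mu_{-i})-G_e\xi(\mu_i)|^2+\big(o_{-i}(\mu_{-i})-\tau\xi_m(\mu_{-i})\big)^2.$$

Types $1,\dots,d+1$ have welfare $\mu_1(0)/\tau$, and the other register types have welfare zero. Type $(i,e)$ has welfare $-L_{i,e}$. Type $0$ has welfare
$$-\sum_{j\le d}\xi_j(\mu_1)-\xi_{d+1}(\mu_1)^2-L_0.$$
All these functions are concave and quadratic. For $j\le d+1$, Bayes' rule gives
$$\mathrm w_j=\frac N\tau\,\mathbb E[\mu_1(j)\mu_1(0)]=\mathbb E[\xi_j(\mu_1)\mid0].\tag{1}$$

Given $C$, take $\alpha$ from Lemma 1. Give type $d+1$ weight $2\alpha$ and every other type weight $1$. By (1),
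$$\lambda\cdot\mathrm w=\alpha^2-\mathbb E\big[(\xi_{d+1}(\mu_1)-\alpha)^2+L_0\mid0\big]-\sum_{i,e}\mathbb E[L_{i,e}\mid(i,e)].\tag{2}$$

*Every $c\in C$ is attained with value $\alpha^2$.* Take an infinite nonnegative trajectory $(\xi^t,e_t)$ from $\iota(c,\alpha)$. Introduce signals $\sigma_0,\sigma_1,\dots$. Signal $\sigma_t$ belongs to observer $i_t$, where $i_t=1$ for even $t$ and $i_t=2$ for odd $t$. Put
$$r_t=1-\tau-\tau\sum_j\xi^t_j\ge\tfrac34,\qquad p_0=\frac1{Nr_0},\qquad p_{t+1}=\frac{\tau p_t}{r_{t+1}}.$$
Then $\sum_tp_t<2/N$. Define the joint law as follows.

- With probability $1/N$, the type is $0$, observer 1 sees $\sigma_0$, and observer 2 is told the type.
- With probability $\tau p_t$, the type is $(i_t,e_t)$, observer $i_t$ sees $\sigma_t$, and the other observer sees $\sigma_{t+1}$.
- With probability $\tau\xi^t_jp_t$, the type is $j$, observer $i_t$ sees $\sigma_t$, and the other observer is told the type.

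This uses less than $2\tau/N<1/N$ of each register type and each move type. Disclose the remaining probability to both observers.

Signal $\sigma_t$ has probability $p_t$. Its posterior has $\xi=\xi^t$ and $o_{i_t}=\tau$. A disclosed move type has $\xi=0$ and $o_{-i}=0$. All losses therefore vanish, and the profile is
$$(\mathrm w_1,\dots,\mathrm w_d)=c,\qquad\mathrm w_{d+1}=\alpha,\qquad\mathrm w_0=-\sum_jc_j-\alpha^2,\tag{3}$$
with zero for all other types. By (2), it is optimal.

*No other profile is optimal.* At an optimum, all the expectations in (2) vanish. Call observer $i$ active if $o_i(\mu_i)>0$ and $\xi_m(\mu_i)=1$. An active observer assigns positive probability to some type $(i,e)$. Given that type, $L_{i,e}=0$, so the other observer is active with vector $G_e\xi(\mu_i)$. Lemma 2 applies.

Given type $0$, observer 1 is active and her vector has the form $\iota(\tilde c,\alpha)$. Thus $\tilde c\in C$ almost surely. By (1), the profile is (3) with $c=\mathbb E[\tilde c\mid0]$, which lies in $C$ by convexity. This proves part 1.

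*Rational weights.* If $C$ is effectively closed, Lemma 1 gives a rational $\alpha$. Conversely, let $\lambda$ be rational, and let $C$ be the projection of $F(\lambda)$. A closed rational box misses $C$ exactly when the supremum of $\lambda\cdot\mathrm w$ over profiles that project into the box is below its maximum over $\mathrm W$. By compactness, this strict inequality persists for a slightly larger box. It can then be verified from a sufficiently fine approximation in Proposition 2. We can therefore list these boxes, and their interiors cover the complement of $C$. ∎

**Proof of Corollary 1.** Given a Turing machine, let $C=\{0\}$ if it halts and $C=[0,1]^d$ otherwise. From the machine, we can write a program that lists the complement of $C$, and hence compute $\alpha$. The rational profile (3) with $c=(1,\dots,1)$ has value $\alpha^2$. It belongs to $\mathrm W$ exactly when the machine does not halt. ∎

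### A.3 Proofs of Theorem 2 and Corollaries 2 and 3

We use the universality of two-counter machines in the following form (Minsky, 1967, Chapter 14). There is a fixed program that acts on one register $n=2^a3^b$. Each instruction either multiplies $n$ by $k\in\{2,3\}$, or tests whether $k$ divides $n$, divides if it does, and branches accordingly. From a Turing machine $M$, one can compute an input $n_0$ on which the program halts if and only if $M$ does. By appending divisions, we may assume that it halts only with $n=1$.

**Step 1: A machine on the line.** A *configuration* consists of a mode $q$ and a number $v\ge0$. An *operation* from mode $q$ to mode $q'$ is given by two polynomials $A$ and $B$. It is available when $B(0)\le A(v)\le1$, and it leads to the number $v'\ge0$ with $B(v')=A(v)$. We use five kinds of operation.

| Operation | $A(v)$ | $B(v')$ |
|---|---|---|
| copy | $v+v^2$ | $v'$ |
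| shift | $8v$ | $2v'$ |
| exit | $2v$ | $(1+v')/2$ |
| power $k\in\{1,2,3\}$ | $v^k$ | $v'$ |
| root $k\in\{2,3\}$ | $v$ | $(v')^k$ |

Each instruction has one *first mode*, six *loop modes*, and six *last modes*. The loop modes and last modes are indexed by residues modulo 6. There is also a halting mode, from which no operation leaves. The operations are arranged as follows.

- A copy leads from the first mode to loop mode 1.
- From loop mode $r$, a shift leads to loop mode $r+1$ and an exit leads to last mode $r$.
- From last mode $r$, a single operation leads to the first mode of the next instruction, or to the halting mode. It is power $k$ for a multiplication, root $k$ for a division when $k$ divides $r$, and power 1 for a failed division.

Store $n$ as $v=4^{-n}$. The copy produces $4^{-n}(1+4^{-n})$. A shift is available on $[0,\frac18]$ and multiplies $v$ by 4. An exit is available on $[\frac14,\frac12]$ and sends $v$ to $4v-1$. The machine therefore makes exactly $n-1$ shifts and one exit. This restores $v=4^{-n}$ and records $n$ modulo 6. The last operation then executes the instruction.

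So the machine, started in its initial mode $q_0$ at $4^{-n_0}$, simulates the program. If it halts, it does so at $v=\frac14$.

Give each operation its own *auxiliary mode* $a$, and split the operation into two *links*:

- a link between $(q,v)$ and $(a,u)$, with residual $|A(v)+u-1|$;
- a link between $(a,u)$ and $(q',v')$, with residual $|u+B(v')-1|$.

Here $v,u,v'\ge0$. An available operation corresponds to two links with zero residuals.

**Step 2: A potential.** Put $\delta=2^{-9}$ and $\beta=\delta^2/2$.

**Lemma 3.** *There are continuous functions $U_p:[0,\infty)\to[0,1]$, one for each mode, with the following properties.*

1. *$U_{\rm halt}\equiv1$, and $U_{q_0}$ is 1-Lipschitz.*
2. *If a link joins $(p,y)$ and $(p',y')$, in either direction, with residual $r$, then*
$$\beta\,U_{p'}(y')^2\le U_p(y)^2+4r^2.\tag{4}$$
3. *If $M$ does not halt, then $U_{q_0}(4^{-n_0})=0$.*

*Proof.* Set $U_{\rm halt}\equiv1$. For a first or last mode $q$ whose operation leads to $q'$, require
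$$U_q(v)=\delta\,U_{q'}\big(B^{-1}(\min\{A(v),1\})\big).$$
For a loop mode $q$ whose shift leads to $q'$ and whose exit leads to $q''$, require
$$U_q(v)=\begin{cases}\delta\,U_{q'}(4v),&v\le\frac18,\\[2pt]\delta\,U_{q''}(\min\{4v-1,1\}),&v\ge\frac14,\end{cases}$$
with linear interpolation in between. These equations define a contraction in the supremum norm, so they have a unique solution with values in $[0,1]$.

Consider the families of Lipschitz functions, constant on $[1,\infty)$, such that almost everywhere

- $|U_q'(v)|\le v^2$ for the first modes, loop modes, and halting mode;
- $|U_q'(v)|\le A'(v)$ for the last modes.

This class is nonempty and closed under uniform limits. The contraction preserves it. Indeed, wherever the new function is not constant, its derivative is bounded in absolute value as follows.

| Case | Bound |
|---|---|
| copy | $\delta(v+v^2)^2(1+2v)\le12\delta v^2\le v^2$ |
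| loop, $v\le\frac18$ | $4\delta(4v)^2\le v^2$ |
| loop, $\frac18\le v\le\frac14$ | $8\delta=\frac1{64}\le v^2$ |
| loop, $\frac14\le v\le\frac12$ | $12\delta\le v^2$ |
| power $k$ | $\delta A'(v)\le A'(v)$ |
| root $k$ | $\delta\,v^{2/k}\,v^{1/k-1}/k\le1=A'(v)$ |

Hence the solution belongs to the class, which proves part 1. For every operation from $q$ to $q'$, the bounds also give $|U_q'|\le A'$ and $\delta|U_{q'}'|\le B'$. In other words, $U_q$ is 1-Lipschitz as a function of $A(v)$, and $\delta U_{q'}$ is 1-Lipschitz as a function of $B(v')$.

Fix an operation with auxiliary mode $a$. Put
$$\psi(s)=U_q\big(A^{-1}(\max\{s,0\})\big),\qquad U_a(u)=\psi(1-u).$$
The function $\psi$ is 1-Lipschitz. On the first link, this gives $|U_q(v)-U_a(u)|\le r$.

On the second link, let $s=\min\{B(v'),1\}$. Since $u\ge0$, the number $s$ is within $r$ of both $1-u$ and $B(v')$. It lies in $[B(0),1]$, where the defining equations give $\psi(s)=\delta U_{q'}(B^{-1}(s))$. Therefore
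$$|U_a(u)-\delta U_{q'}(v')|\le2r.$$
On either link and in either direction, we obtain $\delta U_{p'}(y')\le U_p(y)+2r$. Squaring gives (4).

Finally, each operation along the true run satisfies $U_q(v)=\delta U_{q'}(v')$. If the run is infinite, then $U_{q_0}(4^{-n_0})\le\delta^t$ for every $t$. This proves part 3. ∎

**Step 3: The welfare function.** Number all modes, including the auxiliary ones, as $p=1,\dots,P$. Put
$$h=\frac\beta{20(P+1)},\qquad c_p=10ph,\qquad I_p=[c_p-2h,c_p+2h],\qquad v_p(x)=\Big(\frac{x-c_p}h\Big)^2.$$
The intervals $I_p$ are disjoint and lie in $[8h,\beta/2]$. A belief $x\in I_p$ encodes the configuration $(p,v_p(x))$. Let
$$x_{\rm in}=c_{q_0}+h2^{-n_0},\qquad x_{\rm out}=c_{\rm halt}+h/2.$$

Let $\Pi(x,x')$ be the product of the following nonnegative polynomial factors:

- for each link, in each of its two directions $(p,p')$, its squared residual at $(v_p(x),v_{p'}(x'))$;
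- the squared distance from $(x,x')$ to each of the points $(1,0)$, $(0,1)$, $(\frac12,\frac12)$, $(1,x_{\rm in})$ and $(x_{\rm in},1)$.

Let $J$ be the number of factors, and let $f(x,x')$ be the smallest factor.

If a link factor is at most $h^2$, both of its arguments are at most 2, so $(x,x')\in I_p\times I_{p'}$. These rectangles are disjoint for distinct factors. The discs of radius $h$ around the five points are disjoint from one another and from the rectangles. Hence at most one factor is at most $h^2$ at any point, and
$$\Pi\ge h^{2(J-1)}f.\tag{5}$$

Compute a rational bound $\bar\Pi\ge1$ for $\Pi$ on the unit square. Choose a rational $\rho>0$ with $16\rho^2\bar\Pi\le h^{2J+2}$. Define
$$\varphi=\Pi\cdot(\rho^2-\Delta),\qquad\Delta(x,x')=(x-x_{\rm out})^2+(x'-x_{\rm out})^2.$$
This polynomial is rational and symmetric, and its degree does not depend on $M$. It vanishes at the five points, including $(\frac12,\frac12)$. It is positive at $(x_{\rm out},x_{\rm out})$, because no factor vanishes there.

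**Step 4: $M$ does not halt.** Let $H(x)=U_p(v_p(x))^2$ for $x\in I_p$, and let $H=0$ outside these intervals. We first show that, on the unit square,
$$\beta H(x')\le H(x)+4f(x,x')/h^2.\tag{6}$$

If $f>h^2$, this follows from $H\le1$. If $f\le h^2$ is a link factor, it follows from (4). Otherwise, $x'$ is within $\sqrt f\le h$ of one of $0$, $\frac12$, $1$ and $x_{\rm in}$. In the first three cases, $H(x')=0$. In the last, $x'\in I_{q_0}$, and Lemma 3 gives
$$\sqrt{H(x')}\le|v_{q_0}(x')-4^{-n_0}|\le2|x'-x_{\rm in}|/h\le2\sqrt f/h.$$
This proves (6).

Put $g=2\rho^2\bar\Pi H$. We claim that
$$\varphi(x,x')\le g(x)-\beta g(x')\qquad\text{for all }x,x'\in[0,1].\tag{7}$$

If $\Delta<h^2$, both beliefs lie in $I_{\rm halt}$, where $H=1$. The right side of (7) is then at least $\rho^2\bar\Pi\ge\varphi$. If $\Delta\ge h^2$, we use $\rho^2\le h^2/2$, then (5), then the choice of $\rho$, and finally (6):
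$$\varphi\le-\tfrac12h^{2J}f\le-2\rho^2\bar\Pi\cdot\frac{4f}{h^2}\le g(x)-\beta g(x').$$

Now take any prior and any information structure. Apply (7) to $(x_1,x_2)$ when the type is $\theta_1$, and to $(x_2,x_1)$ when it is $\theta_2$. By the symmetry of $\varphi$ and Bayes' rule,
$$\mathbb E[\varphi(x_1,x_2)]\le\sum_i\mathbb E\Big[g(x_i)\big(\mathbf 1\{\theta=\theta_i\}-\beta\,\mathbf 1\{\theta\ne\theta_i\}\big)\Big]=\sum_i\mathbb E\Big[g(x_i)\big(x_i-\beta(1-x_i)\big)\Big].$$
The function $g$ is nonnegative and vanishes above $\beta/2$. The last sum is therefore at most zero.

**Step 5: $M$ halts.** Let $y_0=1$. Let $y_1=x_{\rm in},y_2,\dots,y_T=x_{\rm out}$ be the numbers $c_p+h\sqrt v$ for the successive configurations of the run, including the auxiliary ones. Put $y_t=x_{\rm out}$ for $t>T$. Then $\varphi(y_t,y_{t+1})$ is zero for $t<T$ and positive for $t\ge T$. Define
$$b_0=1,\qquad b_t=b_{t-1}\frac{y_t}{1-y_t}.$$
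These numbers are positive, and their sum is at most 2.

Give signals $\sigma_0,\sigma_1,\dots$ alternately to the two observers, and let $i_t$ be the holder of $\sigma_t$. With probability $b_t/4$, the type is $\theta_{i_t}$ and the signals are $\sigma_t$ and $\sigma_{t+1}$. Add a second copy of this chain, with new signals and with the roles of the observers exchanged. Each type has now been assigned probability $\sum_tb_t/4\le\frac12$. Disclose the remaining probability to both observers, which yields welfare $\varphi(1,0)=0$.

The holder of $\sigma_0$ assigns probability $1=y_0$ to $\theta_{i_0}$. For $t\ge1$, the holder of $\sigma_t$ assigns probability $b_t/(b_{t-1}+b_t)=y_t$ to $\theta_{i_t}$. Each type therefore obtains
$$\tfrac12\sum_tb_t\,\varphi(y_t,y_{t+1})>0.$$
Merging each observer's signals that induce the same posterior gives a finite structure with the same profile. This completes the proof of Theorem 2. ∎

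**Proof of Corollary 2.** Take $p(X,Y)=\varphi(X,1-Y)$. The inequality holds for all coherent pairs exactly when $M$ does not halt, and no algorithm lists the non-halting machines. A computable bound on the number of signals would let Tarski's theorem decide between the two cases of Theorem 2. A multiplicative approximation would distinguish a positive gain from zero. ∎

**Proof of Corollary 3.** If every two observers are ranked, identify those who see each other's signals and apply Proposition 1. Otherwise, let $i$ and $j$ be unranked, and let welfare depend only on their beliefs. Any two-observer structure $(s_i,s_j)$ can be extended by showing observer $k$ the signal $s_i$ exactly when $i\preceq k$, and the signal $s_j$ exactly when $j\preceq k$. This respects $\preceq$ and leaves the information of $i$ and $j$ unchanged. The Bayes welfare set is therefore that of the two-observer economy. ∎

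### A.4 Proof of Theorem 3

Take the matrices of Lemma 1, and the number $\alpha$ that it assigns to $C$.

*Types.* There are five *phases* $t=0,\dots,4$. The successor of $t$ is $t^+=t+1$ for $t\le3$, and $4^+=1$. Observer 1 owns the even phases, and observer 2 owns the odd ones.

For each phase there is a *link type* $\ell_t$. For each pair $(t,e)$ there is a *block* of $m+1$ further types. Let $\xi^{t,e}(\mu)$ be $4m$ times the vector of probabilities of the first $m$ types in this block. Let $b_t(\mu)$ be the total probability of the blocks of phase $t$. A type is *foreign* to an observer if it lies in a block of a phase that she does not own. The type $\ell_0$ is also foreign to observer 2.

*The subspace.* The expectation of a polynomial of degree at most two in $(\mu_1,\mu_2)$ is an affine function of $(M^{11},M^{12},M^{22})$. By setting expectations of nonnegative products and of squares to zero, we can impose the following conditions almost surely on each observer's posterior $\mu$.

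(a) $\mu(\theta)\mu(\theta')=0$ whenever $\theta\ne\theta'$ and either $\theta$ is foreign or the two types lie in different blocks.

(b) $\mu(\ell_t)=\frac43b_t$ for each phase $t$ that she owns, and $\mu(\ell_t)=\frac13\sum_{s:\,s^+=t}b_s$ for each phase $t\ge1$ that she does not own.

(c) For observer 1, the vector $\xi^0=\sum_e\xi^{0,e}$ equals $\iota(\xi^0_1,\dots,\xi^0_d,\alpha)$, with all constant terms, including $\alpha$, multiplied by $\frac83b_0$.

By (a) and (b), a posterior is either degenerate on a foreign type or *active*. An active posterior gives probability $\frac38$ to one block $(t,e)$ of a phase that the observer owns, $\frac12$ to $\ell_t$, and $\frac18$ to $\ell_{t^+}$. Its vector is $\xi^{t,e}$. By (c), an active posterior of phase $0$ has a vector of the form $\iota(\tilde c,\alpha)$.

For $t\ge1$, let $i$ be the owner of phase $t$, and put
$$X_t=\sum_{s:\,s^+=t}\ \sum_eG_e\,\xi^{s,e}(\mu_{-i}),\qquad Y_t=\sum_e\xi^{t,e}(\mu_i).$$
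We impose two more affine conditions.

(d) $\frac18\mathbb E|X_t|^2+\frac12\mathbb E|Y_t|^2-2\,\mathbb E[X_t\cdot Y_t]=0$ for $t=1,\dots,4$.

(e) $\mathbb E[\mu_1(\ell_0)]=\frac37$.

Let $\mathcal A$ be the subspace defined by (a)–(e). Let $\Lambda$ have coordinates $\frac73\mathbb E[\mu_1(\ell_0)\xi^0_j(\mu_1)]$ for $j\le d$. These are linear in $M^{11}$ and do not depend on $C$.

*The image lies in $C$.* If $X_t\ne0$, observer $-i$ gives $\ell_t$ probability $\frac18$. If $Y_t\ne0$, observer $i$ gives it probability $\frac12$. If both are nonzero, the supports of the two posteriors share only $\ell_t$, so the type is almost surely $\ell_t$. The left side of (d) therefore equals
$$\mathbb E\big[\mathbf 1\{\theta=\ell_t\}\,|X_t-Y_t|^2\big].$$

An observer who is active in block $(s,e)$ with vector $\xi$ assigns positive probability to $\ell_{s^+}$. Given that type, the other observer is active, and by (d) has vector $G_e\xi$. Lemmas 1 and 2 imply that $\tilde c\in C$ almost surely given $\ell_0$. By (e), the image under $\Lambda$ is $\mathbb E[\tilde c\mid\ell_0]$, which lies in $C$.

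*Every $c\in C$ is attained.* Take an infinite nonnegative trajectory $(\xi^k,e_k)$ from $\iota(c,\alpha)$. Introduce alternating signals $\sigma_k$ with phases $0,1,2,3,4,1,2,\dots$ and probabilities $p_k=\frac67\,4^{-k}$. Let $\sigma_k$ induce the active posterior with move $e_k$ and vector $\xi^k$. The last type of its block takes the remainder of the probability $\frac38$.

Signals $\sigma_k$ and $\sigma_{k+1}$ occur together on their common link type, with probability $p_k/8=p_{k+1}/2$. On $\ell_0$ and on block types, the other observer is told the type. The total probability is $\frac78\sum_kp_k=1$. Conditions (a)–(e) hold, and the image under $\Lambda$ is $c$.

*Undecidability.* Given a Turing machine, let $C$ be empty if it halts and $[0,1]^d$ otherwise. Lemma 1 computes a rational $\alpha$, and hence a rational subspace $\mathcal A$. By the two preceding arguments, $\mathcal A$ meets $\mathcal M_N$ exactly when the machine does not halt. ∎
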